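\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{A short proof of the threshold for increasing paths in regular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give independent, identically distributed continuous labels to the non-root vertices of an $n$-ary tree of height $h$, where $n=\lfloor\alpha h\rfloor$. Roberts and Zhao proved that the probability of an increasing path from the root to a leaf tends to $1$ when $\alpha>1/e$, the first moment having shown that it tends to $0$ otherwise. We derive their theorem from one induction, a few lines long, which bounds a generating function below by a polynomial with two terms. The same bound produces exponentially many paths with exponentially small probability of failure, and also covers the near-critical regime.
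\end{abstract}

\section{Introduction}

Take the rooted tree of height $h$ in which every vertex other than a leaf has $n$ children, and label its non-root vertices by independent samples from a continuous distribution. A path from the root to a leaf is \emph{increasing} if its labels increase. Nowak and Krug \cite{NK} introduced this model under the name \emph{accessibility percolation}, and showed that for $n=\lfloor\alpha h\rfloor$ the threshold for such a path to exist lies between $\alpha=1/e$ and $\alpha=1$. Roberts and Zhao \cite{RZ} located it exactly. Our purpose is to give a simpler proof of their result.

\begin{thm}\label{T:main}
Fix $\alpha>0$ and let $n=\lfloor\alpha h\rfloor$. Then
\[
 \lim_{h\to\infty}\P(\text{some path is increasing})=
 \begin{cases}
 0 & \text{if } \alpha\leq 1/e,\\
 1 & \text{if } \alpha>1/e.
 \end{cases}
\]
\end{thm}

As in \cite{RZ}, the second case comes in a quantitative form. If $\alpha>1/e$ and $0<\delta<\log(\alpha e)$, then there is $\eta>0$ such that, for all large $h$,
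\begin{equation}\label{E:many}
 \P(\text{more than } e^{\delta h}\text{ paths are increasing})\geq 1-e^{-\eta h}.
\end{equation}
Using our main estimate twice instead of once, we also reach the near-critical case.

\begin{thm}\label{T:ext}
Let $n=(1+\beta_h)h/e$ be a positive integer for each $h$. Then
\[
 \lim_{h\to\infty}\P(\text{some path is increasing})=
 \begin{cases}
 0 & \text{if } \log h-2h\beta_h\to\infty,\\
 1 & \text{if } \liminf h\beta_h/\log h>3/2.
 \end{cases}
\]
\end{thm}

This contains Theorem 2 of \cite{RZ}, whose second case assumes $h\beta_h/\log h\to\infty$. The constant $3/2$ and the full range of $\delta$ in \eqref{E:many} are due to Chen \cite{C}, who also proved that neither can be improved. Our contribution is the proof rather than the statements.

\subsection{Biological motivation}
The vertices stand for genotypes, the edges for mutations and the labels for fitnesses. When selection is strong and mutations are rare, a population can only move to a fitter genotype, so the increasing paths are the evolutionary histories open to it. Krug \cite{K} surveys this background and the corresponding problem on the hypercube.

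\subsection{Other proofs}
The argument of \cite{RZ} restricts to paths that stay above a line, estimates two moments of their number, and then amplifies a polynomially small probability by Chernoff bounds on the first four levels. Chen \cite{C} refines these moment estimates, and in an appendix gives another route through a coupling with a branching process. Angel, Ferber, Sudakov and Tassion \cite[Section 2]{AFST} give a compact truncated second moment proof using Spitzer's cycle lemma. The proof below selects no special class of paths, and needs no second moment, concentration inequality or survival theorem for branching processes.

Its ingredients have precedents. The recursion of Section \ref{S:rec} appears in \cite{NK}, where it is solved numerically, and for generating functions in \cite[Section 2.1]{C}, where it is set aside as difficult to analyse. The polynomials of Section \ref{S:poly} are rescaled Abel polynomials. With the opposite sign, they occur in \cite{RZ} and \cite{C} in computing the probability of staying above a line. Bounding a generating function by a fractional linear one is a classical device; see Agresti \cite{A}. Building a subsolution from a solution of the linearised equation that vanishes on a moving boundary is familiar from the Fisher--KPP equation \cite{HNRR}, and Drmota \cite{D} uses comparison functions for similar recursions to study the height of increasing trees.

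\subsection{Notation}
Only the order of the labels matters, so we take them to be uniform on $[0,n]$, and we let the tree continue beyond level $h$. For $t\in[0,n]$, let $Z_k(t)$ count the paths from the root to level $k$ whose labels increase and all exceed $n-t$; in particular $Z_0(t)=1$. The number of increasing paths to level $h$ is $N=Z_h(n)$. Given $\theta\in(0,1]$, put
\[
 p_k(t)=1-\E\big[(1-\theta)^{Z_k(t)}\big],
\]
with $0^0=1$. Each $p_k$ is non-decreasing, and $p_0\equiv\theta$. When $\theta=1$ we simply have $p_k(t)=\P(Z_k(t)\geq1)$. Smaller values of $\theta$ are needed only to count the paths in \eqref{E:many}.

We use Stirling's formula in the form
\begin{equation}\label{E:stirling}
 2\sqrt k\,(k/e)^k\leq k!\leq 3\sqrt k\,(k/e)^k\qquad(k\geq1).
\end{equation}

\subsection{Outline of proof}
The first case of each theorem is the usual first moment bound \cite{NK,RZ}. Each of the $n^h$ paths is increasing with probability $1/h!$, so
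\begin{equation}\label{E:first}
 \P(N\geq1)\leq\frac{n^h}{h!}\leq\frac{(en/h)^h}{2\sqrt h},
\end{equation}
which tends to $0$ when $n\leq h/e$.

For the second case, Section \ref{S:rec} records that $p_k(t)\geq1-\exp(-\int_0^tp_{k-1})$. The linearisation of this recursion is solved by the first moments $t^k/k!$, but linearising is inaccurate where these are large. In Section \ref{S:poly} we therefore subtract a multiple of $t^{k+1}/(k+1)!$. The difference still solves the linear recursion, and is now bounded above, so the cost of the nonlinearity is easy to track. Sections \ref{S:main} and \ref{S:ext} read off the two theorems.

\section{Generating function bound}\label{S:rec}

\begin{prop}\label{P:rec}
For $k\geq1$ and $t\in[0,n]$,
\begin{equation}\label{E:rec}
 1-p_k(t)\leq\exp\Big(-\int_0^tp_{k-1}(s)\,ds\Big).
\end{equation}
In particular, for every $s\in[0,n]$,
\begin{equation}\label{E:last}
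 \E\big[(1-\theta)^N\big]\leq\exp\big(-(n-s)\,p_{h-1}(s)\big).
\end{equation}
\end{prop}

\begin{proof}
The $n$ children of the root make independent contributions to $Z_k(t)$. A child with label $n-s$ contributes a copy of $Z_{k-1}(s)$ if $s<t$, and nothing otherwise. Hence
\[
 1-p_k(t)=\Big(1-\frac1n\int_0^tp_{k-1}(s)\,ds\Big)^n,
\]
and $1-x\leq e^{-x}$ gives \eqref{E:rec}. For \eqref{E:last}, take $k=h$ and $t=n$, and use that $p_{h-1}$ is non-decreasing.
\end{proof}

\section{Polynomial bound}\label{S:poly}

Both theorems rest on the next estimate. For $\gamma>0$ and $k\geq1$, write
\[
 m_k=\frac{(\gamma k)^k}{(k+1)!}.
\]

\begin{prop}\label{P:poly}
Let $A>0$, and let $q_0,q_1,\ldots:[0,T]\to[0,1]$ be non-decreasing functions with $q_0\geq1/A$ and $q_k(t)\geq1-\exp(-\int_0^tq_{k-1})$ for all $k\geq1$ and $t\in[0,T]$. Then, whenever $k\geq1$ and $0<\gamma k\leq T$,
\[
 q_k(\gamma k)\geq\frac{m_k}{A+m_1+\dots+m_k}.
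\]
\end{prop}

\begin{proof}
For $k\geq0$ define
\[
 f_k(t)=\frac{t^k}{k!}-\frac{t^{k+1}}{\gamma\,(k+1)!},\qquad A_k=A+m_1+\dots+m_k.
\]
If $k\geq1$ then $f_k(t)=\int_0^tf_{k-1}$. Since $f_{k-1}$ is positive on $(0,\gamma k)$ and negative afterwards, the maximum of $f_k$ on $[0,\infty)$ is $f_k(\gamma k)=m_k$.

It therefore suffices to show that $q_k\geq f_k/A_k$ on $[0,T]$. This holds for $k=0$ because $f_0\leq1$. Assume it for $k-1$, so that $\int_0^tq_{k-1}\geq f_k(t)/A_{k-1}$. Where $f_k(t)\leq0$ there is nothing to prove. Elsewhere, the inequality $1-e^{-x}\geq x/(1+x)$ for $x\geq0$ gives
\[
 q_k(t)\geq1-e^{-f_k(t)/A_{k-1}}\geq\frac{f_k(t)}{A_{k-1}+f_k(t)}\geq\frac{f_k(t)}{A_{k-1}+m_k}=\frac{f_k(t)}{A_k}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:main}

In view of \eqref{E:first}, only \eqref{E:many} remains to be shown. For any fixed $\gamma>1/e$,
\[
 \frac{m_{k+1}}{m_k}=\gamma\Big(1+\frac1k\Big)^k\,\frac{k+1}{k+2}\longrightarrow\gamma e>1.
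\]
Comparing with a geometric series, we find a constant $C=C(\gamma)$ such that
\begin{equation}\label{E:geom}
 m_1+\dots+m_k\leq Cm_k\ \text{ for all }k\geq1,\qquad\text{and}\qquad m_k=(\gamma e)^{k+o(k)}.
\end{equation}

Given $0<\delta<\log(\alpha e)$, fix $\gamma<\alpha$ with $\gamma e>e^\delta$. Let $h$ be so large that $\gamma h\leq n$ and $m_{h-1}\geq2e^{\delta h}$, and take $\theta=1/m_{h-1}$. By \eqref{E:rec}, Proposition \ref{P:poly} applies to the functions $p_k$ with $A=m_{h-1}$, and yields
\[
 p_{h-1}\big(\gamma(h-1)\big)\geq\frac1{1+C}.
\]
If $N\leq e^{\delta h}$ then $(1-\theta)^N\geq1-\theta N\geq1/2$. So by \eqref{E:last},
\[
 \P(N\leq e^{\delta h})\leq2\,\E\big[(1-\theta)^N\big]\leq2\exp\Big(-\frac{n-\gamma h}{1+C}\Big).
\]
This proves \eqref{E:many} for any $\eta<(\alpha-\gamma)/(1+C)$, and with it Theorem \ref{T:main}.\qed

\section{Extension to the near-critical case: proof of Theorem \ref{T:ext}}\label{S:ext}

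The right-hand side of \eqref{E:first} is at most $\frac12\exp(h\beta_h-\frac12\log h)$, which settles the first case. For the second, fix $b>a>3/2$ such that $h\beta_h\geq b\log h$ for all large $h$, and take $\theta=1$. Throughout, $h$ is large.

We first apply Proposition \ref{P:poly} with $\gamma=1/e$ and $A=1$. For this value of $\gamma$, \eqref{E:stirling} gives $\frac16i^{-3/2}\leq m_i\leq\frac12i^{-3/2}$, so $1+\sum_im_i\leq3$. Thus
\begin{equation}\label{E:crit}
 p_j(j/e)\geq\frac1{18h^{3/2}}\qquad(1\leq j\leq h).
\end{equation}

A second application, over $O(\log h)$ further levels, raises this to a constant. Fix $\e>0$ small enough that $(a/\e)\log(1+\e)>3/2$, and from now on let
\[
 \gamma=\frac{1+\e}{e},\qquad k=\Big\lfloor\frac a\e\log h\Big\rfloor,\qquad j=h-1-k,\qquad s=\frac je+\gamma k.
\]
Then $m_k\geq h^{3/2}$ by \eqref{E:geom}. Also $s=(h-1+\e k)/e$, so $n-s\geq(b-a)(\log h)/e$. By \eqref{E:rec} and \eqref{E:crit}, the functions $q_i(t)=p_{j+i}(j/e+t)$ on $[0,n-j/e]$ satisfy the hypotheses of Proposition \ref{P:poly} with $A=18h^{3/2}$. Therefore
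\[
 p_{h-1}(s)=q_k(\gamma k)\geq\frac{m_k}{18h^{3/2}+Cm_k}\geq\frac1{18+C},
\]
and \eqref{E:last} gives
\[
 \P(N=0)\leq\exp\Big(-\frac{(b-a)\log h}{e\,(18+C)}\Big)\longrightarrow0.
\]
This proves Theorem \ref{T:ext}.\qed

\end{document}
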